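\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\FF}{\mathcal{F}_{\mathrm{PV}}}
\newcommand{\ff}{f_{\mathrm{PV}}}
\newcommand{\fEH}{f_{\mathrm{EH}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Hd}{\dot H^1_{\mathrm{div}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
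\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The Dirac free energy in slowly varying electromagnetic fields]{The Pauli-Villars regularised free energy of the Dirac field in slowly varying electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a slowly varying magnetic field, the free energy of the Dirac field is given by the Euler-Heisenberg formula with thermal corrections. We determine what happens when an electrostatic field is added.

At any positive temperature, we prove a non-asymptotic estimate comparing the Pauli-Villars regularised free energy with an explicit local functional. It holds for all static electromagnetic fields of finite energy, with no assumption of smallness, smoothness or spectral gap. The local density is that of a magnetised relativistic Fermi gas whose chemical potential is set by the electric potential. We deduce the slowly varying asymptotics uniformly in the strength of the electric field, up to fields of order one. At this endpoint the rescaled free energy diverges unless the electric field vanishes identically, so that no Euler-Heisenberg formula in terms of $(E,B)$ holds for this functional.
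\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Virtual electron-positron pairs make the vacuum respond to a classical electromagnetic field, in a way which is neither linear nor local. Let $\bA=(V,A)$ be a static potential with field $\bF=(E,B)=(-\nabla V,\curl A)$. When $\bF$ varies slowly, it is customary to approximate the energy of the Dirac field by
\begin{equation}\label{eq:LCFA}
\mathcal F(\bA)\simeq\int_{\R^3}f\big(E(x),B(x)\big)\dd x,
\end{equation}
where $f$ is the density computed for constant fields by Heisenberg and Euler \cite{HE} and by Schwinger \cite{Sch}. Dittrich \cite{Dit} found the thermal corrections to $f$ for a magnetic field, and Elmfors, Persson and Skagerstam \cite{EPS} included a chemical potential. Electric fields in a thermal bath are more delicate. Physicists have pointed out that $V$ itself then acts as a chemical potential \cite{ES,Gies}, and that a constant electric field drives the system out of equilibrium \cite{Sho}.

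On the mathematical side, Gravejat, Hainzl, Lewin and S\'er\'e \cite{GHLS} constructed the Pauli-Villars regularised vacuum energy. Gravejat, Lewin and S\'er\'e \cite{GLS} then proved \eqref{eq:LCFA} at zero temperature for $E=0$; see \cite{LL} for scalar fields. Morellini \cite{Mor} introduced the free energy $\FF$ at positive temperature, again for $E=0$. He proved that, if $B$ is continuous and
\begin{equation}\label{eq:oldhyp}
B\in L^1\cap L^\infty,\qquad\nabla B\in L^1\cap L^6,
\end{equation}
then $\eps^3$ times the free energy in the field $B(\eps x)$ equals the integral of the thermal Euler-Heisenberg density up to $O(\eps)$ \cite[Theorem~2.3]{Mor}. The case of an electric field is left open in \cite[Remark~3.1]{Mor}. Borrelli and Morellini \cite{BM} have since defined $\FF$ for electromagnetic fields with $\bF\in L^2$ and $E\in L^1$, and computed its quadratic part; see also the review \cite{Mor2}. To our knowledge, the slowly varying limit of their functional has not been determined. For confined non-relativistic particles, the analogous limits lead to magnetic Thomas-Fermi theory \cite{LSY,HY}.

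The purpose of this paper is to settle the electromagnetic case at positive temperature. We show that the correct local approximation is
\begin{equation}\label{eq:LDA}
\FF(\bA,\beta)\simeq\int_{\R^3}\ff\big(V(x),|B(x)|\big)\dd x,
\end{equation}
where $\ff$ is the regularised form of the density of \cite{EPS}. Theorem~\ref{thm:1} bounds the error in \eqref{eq:LDA} on the whole energy space. Theorem~\ref{thm:2} shows that this error is negligible for the potentials $(\lambda V(\eps x),\eps^{-1}A(\eps x))$, uniformly in $0\le\lambda\le\eps^{-1}$. The value $\lambda=0$ is the setting of \cite{Mor}. The value $\lambda=\eps^{-1}$ is the one for which \eqref{eq:LCFA} was proposed, and Corollary~\ref{cor} shows that \eqref{eq:LCFA} is then false whenever $E\not\equiv0$.

The main difficulty is that $V$ closes the spectral gap and may be arbitrarily large. Where $V\simeq v$, there are of order $v^2$ states per unit volume near the Fermi level, and the usual Schatten norm estimates grow with $v$. We express $\FF$ through the product of two Dirac resolvents with opposite masses, and prove that this product obeys local Hilbert-Schmidt bounds independent of $v$. The general scheme of localising and freezing the field is taken from \cite{GLS,Mor}. We also use four classical devices: Combes-Thomas weights \cite{CT}, a local length scale adapted to the field as in \cite{Fef,Shen}, the first term of Hadamard's parametrix, and the exchange of energy derivatives for dilations, familiar from commutator methods \cite{JMP}.

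Section~\ref{sec:results} presents the model and the results. Section~\ref{sec:def} contains the proof of Theorem~\ref{thm:1}, and Section~\ref{sec:slow} treats slowly varying fields. The properties of $\ff$ are collected in Appendix~\ref{sec:app}.

\section{The model and main results}\label{sec:results}

We set $\hbar=c=e=1$, $p=-i\nabla$ and $\jp{x}=(1+|x|^2)^{1/2}$. The inverse temperature $\beta\in(0,\infty)$ is fixed, and the four Dirac matrices are denoted by $\bal=(\alpha_1,\alpha_2,\alpha_3)$ and $\alpha_0$. The Dirac operator on $L^2(\R^3,\C^4)$ is
\[
D_m^{\bA}=\bal\cdot p+m\alpha_0+W_{\bA},\qquad W_{\bA}=V-\bal\cdot A.
\]
The energy space is
\[
\Hd=\big\{\bA\in L^6(\R^3,\R^4):\ \dive A=0,\ \bF\in L^2\big\},
\]
with norm $\|\bF\|_{L^2}$. Its elements satisfy $|q||\widehat{\bA}(q)|=|\widehat{\bF}(q)|$, and $\mathcal C=\Hd\cap C_c^\infty$ is a dense subspace.

We fix masses $0<m_0<m_1<m_2$ and coefficients $c_0=1,c_1,c_2$ satisfying the Pauli-Villars conditions \cite{PV}
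\[
\sum_{j=0}^2c_j=\sum_{j=0}^2c_jm_j^2=0.
\]
Formally, the free energy of the field of mass $m$ is $-\beta^{-1}\tr\log(2\cosh(\beta D_m^{\bA}/2))$. Following \cite{Mor,BM}, its regularised version is defined for $\bA\in\mathcal C$ by
\[
\FF(\bA,\beta)=\frac1\beta\int_0^\beta\tr\big(\tr_{\C^4}T_{\bA}(\beta')\big)\dd\beta',
\]
where
\[
T_{\bA}(\beta)=\frac12\sum_{j=0}^2c_j\Big(D^0_{m_j}\tanh\frac{\beta D^0_{m_j}}2-D^{\bA}_{m_j}\tanh\frac{\beta D^{\bA}_{m_j}}2\Big).
\]

Let us describe the local density. The thermal Euler-Heisenberg density, denoted by $\ff^0+\ff^T$ in \cite{Mor}, is
\[
\fEH(b)=\frac1{8\pi^2}\int_0^\infty\sum_{j=0}^2c_je^{-sm_j^2}\big(sb\coth(sb)-1\big)\sum_{n\in\Z}(-1)^ne^{-\frac{\beta^2n^2}{4s}}\frac{\dd s}{s^3}.
\]
Let $\nu_b$ be the density of states of $(\bal\cdot(p-A))^2$ in a constant magnetic field of strength $b$:
\[
\int h\dd\nu_b=\frac b{2\pi^2}\sum_{n\in\Z}\int_\R h(k^2+2|n|b)\dd k\quad(b>0),\qquad
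\int h\dd\nu_0=\frac2{\pi^2}\int_0^\infty h(k^2)k^2\dd k.
\]
For $v\in\R$ and $b\ge0$, we define
\begin{equation}\label{eq:f}
\ff(v,b)=\fEH(b)-\frac1{2\beta}\sum_{j=0}^2c_j\int\log\frac{\cosh\big(\beta(u+m_j^2)^{1/2}\big)+\cosh(\beta v)}{\cosh\big(\beta(u+m_j^2)^{1/2}\big)+1}\dd\nu_b(u).
\end{equation}
The variation of a field on the unit scale is measured by
\[
[\bF]^2=\int_{\R^3}\min(1,|q|^2)\,|\widehat{\bF}(q)|^2\dd q .
\]
We can now state our first result.

\begin{thm}\label{thm:1}
For $\bA\in\mathcal C$, let
\[
\EE(\bA)=\FF(\bA,\beta)-\int_{\R^3}\ff(V,|B|)\dd x.
\]
\begin{itemize}
\item[(i)] The functional $\EE$ has a unique continuous extension to $\Hd$. For every $\bA\in\Hd$ and every $M\ge1$,
\begin{equation}\label{eq:main}
|\EE(\bA)|\le C_M\left([\bF]^2+\int_{\R^3}\frac{|E|^2}{1+V^2}\dd x\right)+C\int_{\R^3}\big(|\bF|-M\big)_+^2\dd x .
\end{equation}
Here $C$ depends only on $\beta$ and the masses, and $C_M$ depends in addition on $M$.
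\item[(ii)] For $\bA\in\Hd$, the integral of $\ff(V,|B|)$ converges absolutely if $V\in L^2$, and equals $-\infty$ otherwise. The formula $\FF=\int\ff(V,|B|)+\EE$ defines the unique extension of $\FF$ to $\{\bA\in\Hd:V\in L^2\}$ which is continuous for the norm $\|\bF\|_{L^2}+\|V\|_{L^2}$.
\end{itemize}
\end{thm}

For $V=0$ this extension is the one of \cite{Mor}, by continuity. Its domain contains that of \cite{BM}, since $E\in L^1\cap L^2$ implies $V\in L^{3/2}\cap L^6$. By (ii), the condition $V\in L^2$ says exactly that the free energy is finite. It excludes Coulomb tails, in agreement with the Debye screening found in \cite{HLS}.

Our second result concerns slowly varying fields. For $0<\eps\le1$ and $0\le\lambda\le\eps^{-1}$, set
\[
\bA_{\eps,\lambda}(x)=\big(\lambda V(\eps x),\eps^{-1}A(\eps x)\big),\quad\text{with field}\quad\big(\eps\lambda E(\eps x),B(\eps x)\big).
\]

\begin{thm}\label{thm:2}
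Let $\bA\in\Hd$ with $V\in L^2$. As $\eps\to0$,
\begin{equation}\label{eq:limit}
\eps^3\FF(\bA_{\eps,\lambda},\beta)=\int_{\R^3}\ff\big(\lambda V(x),|B(x)|\big)\dd x+o(1),
\end{equation}
uniformly in $0\le\lambda\le\eps^{-1}$. If $\bF\in H^s\cap L^\infty$ with $0<s\le1$, the error is $O(\eps^{2s}+\eps^2\lambda^2)$. If in addition $\Delta V\in L^1$, it is $O(\eps^{2s}+\eps^2\lambda)$.
\end{thm}

Since $\ff(0,b)=\fEH(b)$ and \eqref{eq:oldhyp} implies $B\in H^1\cap L^\infty$, the case $V=0$ contains \cite[Theorem~2.3]{Mor}, with error $O(\eps^2)$. For bounded $H^1$ fields with integrable charge density, the error $O(\eps)$ of that theorem persists for all $\lambda\le\eps^{-1}$. At the endpoint, where the field is $\bF(\eps x)$, we obtain the following.

\begin{cor}\label{cor}
Let $\bA\in\Hd$ with $V\in L^2$, and let $\bA_\eps(x)=\eps^{-1}\bA(\eps x)$. Then
\begin{equation}\label{eq:cor1}
\eps^3\FF(\bA_\eps,\beta)=\int_{\R^3}\ff(V/\eps,0)\dd x+\int_{\{V=0\}}\fEH(|B|)\dd x+o(1).
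\end{equation}
With $K=(m_1^2-m_0^2)(m_2^2-m_0^2)/(8\pi^2)$, we have
\begin{equation}\label{eq:cor2}
\lim_{\eps\to0}\frac{\eps^3\FF(\bA_\eps,\beta)}{\log(1/\eps)}=-K\,\big|\{V\ne0\}\big|\in[-\infty,0].
\end{equation}
In particular, $\eps^3\FF(\bA_\eps,\beta)$ has a finite limit if and only if $E\equiv0$.
\end{cor}

\begin{rmk}
The temperature and the masses are fixed throughout. We prove nothing at zero temperature, nor for a functional from which the cut-off has been removed. For fixed $v$, the terms $j=1,2$ of the sum in \eqref{eq:f} vanish as $m_1,m_2\to\infty$ with bounded $c_j$. By contrast, $K$ depends on the regulators, because $V/\eps$ eventually exceeds their masses. Note also that Corollary~\ref{cor} concerns the equilibrium free energy, and not the vacuum-to-vacuum amplitude studied in \cite{Sch}.
\end{rmk}

\section{The free energy functional on the energy space: proof of Theorem~\ref{thm:1}}\label{sec:def}

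\subsection{Smooth potentials: a representation formula}

For $z\in\C\setminus\R$ and $m\in\R$, we introduce
\begin{gather*}
X=\alpha_0(\bal\cdot p+W_{\bA}+z),\qquad P_\pm=(m\pm X)^{-1}=\pm(D^{\bA}_{\pm m}+z)^{-1}\alpha_0,\\
R=P_+P_-=P_-P_+=(m^2-X^2)^{-1}.
\end{gather*}
For smooth potentials, with $\Sigma$ the vector of spin matrices,
\begin{equation}\label{eq:square}
-X^2=(p-A)^2-(z+V)^2-\Sigma\cdot B+i\bal\cdot E .
\end{equation}
We write $X_0,R_0$ when $\bA=0$. Thus
\begin{equation}\label{eq:free}
R_0(x,y)=\frac{e^{-\kappa|x-y|}}{4\pi|x-y|},\qquad\kappa=\sqrt{m^2-z^2},\qquad\re\kappa\ge|\im z|.
\end{equation}
Unlike the kernel of a single Dirac resolvent, this kernel has a bound independent of $\re z$.

Let $\Omega_\beta=\{(2k-1)\pi/\beta:k\ge1\}$ and $\rho(t)=\sum_jc_j(m_j^2-t)_+$. By the Pauli-Villars conditions, $\rho$ is a non-negative tent function supported in $[m_0^2,m_2^2]$, and
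\begin{equation}\label{eq:rho}
\sum_{j=0}^2c_jh(m_j^2)=\int\rho(t)h''(t)\dd t
\end{equation}
whenever $h'$ is absolutely continuous on this interval.

\begin{lem}\label{lem:rep}
Let $\bA\in\mathcal C$. Then $R^2-R_0^2$ is trace class. Denoting its trace by $\Gamma(z,m,\bA)$, we have
\[
\FF(\bA,\beta)=\frac1\beta\sum_{\omega\in\Omega_\beta}\int\rho(t)\re\Gamma(i\omega,\sqrt t,\bA)\dd t .
\]
\end{lem}

\begin{proof}
Set $w=\alpha_0W_{\bA}$. The trace class statements below hold for all non-real $z$. For the bounds, take $z=i\omega$ with $\omega\ge\pi/\beta$, $|m|\le m_2$, and let $L=(p^2+\omega^2)^{1/2}$. Commuting derivatives through the Dirac equation shows that $L^{k+1}P_\pm L^{-k}$ is bounded for each integer $k\ge0$, hence by duality for each $k\in\Z$. The bounds are uniform in $\omega$, $m$ and the potentials $s\bA$, $0\le s\le1$. A factorisation into two Hilbert-Schmidt operators gives $\|L^{-j}wL^{-k}\|_{\mathfrak S_1}=O(\omega^{3-j-k})$ for $j+k\ge4$. Hence a product of $n\ge4$ resolvents $P_\pm$, constant matrices and one factor $w$ has trace norm $O(\omega^{3-n})$.

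Let $h(X)=R^2$, so that $h'(X)=4XR^3=2(P_--P_+)R^2$. By the resolvent formula, $h(X)-h(X_0)$ and $h'(X)-h'(X_0)$ have trace norms $O(\omega^{-2})$ and $O(\omega^{-3})$. Put $X_s=X_0+sw$. Since $P_+$ and $P_-$ commute, cyclicity of the trace gives
\[
\tr\big(\partial_sh(X_s)\big)=\tr\big(h'(X_s)w\big),\qquad
\partial_z\tr\big(h'(X_s)w\big)=\tr\big(\partial_sh'(X_s)\,\alpha_0\big).
\]
Integrating over $s\in[0,1]$, we find
\begin{equation}\label{eq:dGamma}
\partial_z\Gamma=4\tr\big((XR^3-X_0R_0^3)\alpha_0\big).
\end{equation}

The expansion $x\tanh(\beta x/2)=\frac4\beta\sum_{\omega\in\Omega_\beta}\big(1-\re\frac{i\omega}{x+i\omega}\big)$ yields, strongly on $H^1$,
\[
T_{\bA}(\beta)=\frac2\beta\sum_{\omega\in\Omega_\beta}\re\Big[i\omega\sum_jc_j\big((D^{\bA}_{m_j}+i\omega)^{-1}-(D^0_{m_j}+i\omega)^{-1}\big)\Big].
\]
The operators $D^{\bA}_{m}$ and $D^{\bA}_{-m}$ are conjugate by the constant unitary matrix $\alpha_1\alpha_2\alpha_3$. Under $\tr_{\C^4}$, we may therefore replace $(D_m^{\bA}+z)^{-1}$ by its even part in $m$, which is $\frac12(P_+-P_-)\alpha_0=-XR\alpha_0$. The second derivative of this operator in $t=m^2$ is $-2XR^3\alpha_0$. By \eqref{eq:rho} and \eqref{eq:dGamma}, $\tr_{\C^4}T_{\bA}(\beta)$ is trace class and
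\[
\tr\big(\tr_{\C^4}T_{\bA}(\beta)\big)=-\frac1\beta\sum_{\omega\in\Omega_\beta}\int\rho(t)\re(z\partial_z\Gamma)(i\omega,\sqrt t,\bA)\dd t .
\]
The right-hand side is the derivative in $\beta$ of $\sum_{\omega\in\Omega_\beta}\int\rho\re\Gamma\dd t$. This last quantity is $O(\beta^2)$ as $\beta\to0$, and the lemma follows.
\end{proof}

\subsection{Local estimates uniform in the electric potential}\label{sec:local}

In this subsection $\im z\ge1$. Adding a constant to $V$ amounts to shifting $\re z$, so we need all constants to be independent of $z$. We use two Hilbert spaces of real four-potentials, with no gauge condition:
\[
\|\bA\|_Y^2=\int\jp{x}^{-10}\big(|\bA|^2+|\nabla\bA|^2\big)\dd x,\qquad
\|\bA\|_{Y_1}^2=\sum_{j=0}^2\int\jp{x}^{2j-10}|\nabla^j\bA|^2\dd x .
\]
Both contain the polynomials of degree at most three, and $C_c^\infty$ is dense in both. The norm of $\jp{x}^{-5}\bA$ in $L^2\cap L^6$ is at most $C\|\bA\|_Y$.

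For $\bA\in Y$, the operator $D_m^{\bA}$ is essentially self-adjoint on $C_c^\infty$, with domain contained in $H^1_{\mathrm{loc}}$. Indeed, the Kato-Rellich theorem applies locally, and the commutator with a cut-off function is bounded by the gradient of the latter. Conjugation by $e^\phi$ changes $D_m^{\bA}$ by $i\bal\cdot\nabla\phi$. Taking bounded approximations of $\phi=\frac n2\log(n^2+|x-y|^2)$, for which $|\nabla\phi|\le\frac12$, we get the Combes-Thomas bound
\begin{equation}\label{eq:CT}
\big\|\jp{x-y}^nP_\pm\jp{x-y}^{-n}\big\|\le C_n/\im z,\qquad n\in\R,\ y\in\R^3 .
\end{equation}
Let $\mathcal D=\bigcap_n\jp{x}^{-n}L^2$. If $\psi\in\mathcal D$, then $P_\pm\psi\in\mathcal D$. Also $\nabla P_\pm\psi\in\mathcal D$, because the constant in the elliptic estimate on unit balls grows polynomially. This justifies the following identities on $\mathcal D$. Let a tilde refer to $(m+\delta,\bA+\ba)$, where $\delta\in\R$ and $\ba\in Y$, and let $w_\pm=\delta\pm\alpha_0W_{\ba}$. Then
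\begin{gather}
\widetilde P_\pm=P_\pm-\widetilde P_\pm w_\pm P_\pm=P_\pm-P_\pm w_\pm\widetilde P_\pm,\label{eq:res}\\
\widetilde R=(1-\widetilde P_+w_+)\,R\,(1-w_-\widetilde P_-).\label{eq:key}
\end{gather}

We write $S=O_\infty(\sigma)$ if $\|\jp{x}^{n-k}S\jp{x}^{-n}\|\le C_n\sigma$ for some fixed $k$ and all $n$. We write $S=O_2(\sigma)$ if the same holds in the Hilbert-Schmidt norm. Consider a product of such operators containing two factors of type $O_2$ and a bounded function of compact support. By inserting weights, one sees that its trace norm is at most a constant times the product of the $\sigma$'s.

The Hardy-Littlewood-Sobolev inequality gives
\begin{equation}\label{eq:HLS}
\iint\frac{|w(x)|^2|w'(y)|^2}{|x-y|^2}\dd x\dd y\le C\|w\|_{L^3}^2\|w'\|_{L^3}^2 .
\end{equation}
Suppose that an operator $S$ has a kernel satisfying
\begin{equation}\label{eq:kernel}
|S(x,y)|\le C_N|x-y|^{-1}\jp{x-y}^{-N}\quad\text{for all }N .
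\end{equation}
It follows from \eqref{eq:HLS} that, for matrix-valued functions $w,w'$, possibly constant,
\begin{equation}\label{eq:sandwich}
wSw'=O_2\big(\|w\|_Y\|w'\|_Y\big).
\end{equation}

Given $\chi\in C_c^\infty(\R^3)$, on which the constants may depend, we study the localised trace
\[
\Phi(z,m,\bA)=\Phi^\chi(z,m,\bA)=\tr(\chi R^2).
\]
The first estimate holds for arbitrarily large fields.

\begin{lem}\label{lem:apriori}
The map $\bA\mapsto\Phi(z,m,\bA)$ is well defined and continuous on $Y$. Uniformly in $z$ and $m$,
\[
|\Phi(z,m,\bA)|\le C\int\jp{x}^{-10}\big(1+|\nabla\bA|^2\big)\dd x .
\]
\end{lem}

\begin{proof}
By \eqref{eq:key}, $R=(1-P_+w)R_0(1+wP_-)$ with $w=\alpha_0W_{\bA}$. By \eqref{eq:free} and \eqref{eq:sandwich}, the operators $R_0$, $wR_0$, $R_0w$ and $wR_0w$ are continuous functions of $\bA\in Y$ in weighted Hilbert-Schmidt norms. The weighted resolvents in \eqref{eq:CT} and their adjoints are strongly continuous in $\bA$, since $C_c^\infty$ is a common core. This proves the first assertion.

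For the bound, define
\[
r(x)=\sup\Big\{r\le1:\ r\int_{|y-x|<r}|\nabla\bA|^2\dd y\le1\Big\}.
\]
This function is positive and $1$-Lipschitz. When $r(x)<1$ the constraint is saturated, so that in all cases
\begin{equation}\label{eq:r}
r(x)^{-3}\le1+\int_{|y-x|\le1}\frac{|\nabla\bA(y)|^2}{|x-y|^2}\dd y .
\end{equation}
Choose points $x_k$ such that the balls of centre $x_k$ and radius $r(x_k)/20$ form a maximal disjoint family, and put $r_k=r(x_k)$. The concentric balls of radius $r_k/4$ cover $\R^3$. The concentric balls $Q_k$ of radius $r_k/2$ have bounded overlap. Hence there are real functions $\theta_k\in C_c^\infty(Q_k)$ with $\sum_k\theta_k^2=1$ and $|\nabla\theta_k|\le C/r_k$.

Let $\bA_k$ be the mean of $\bA$ on $Q_k$, and let $X_k,P_{\pm,k},R_k$ be the operators for this constant potential. By \eqref{eq:free} and gauge invariance, $|R_k(x,y)|\le(4\pi|x-y|)^{-1}$. The Poincar\'e-Sobolev inequality gives
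\[
\|\bA-\bA_k\|_{L^3(Q_k)}\le Cr_k^{1/2}\|\nabla\bA\|_{L^2(Q_k)}\le C .
\]
Thus $u_k=\theta_kX_k-X\theta_k$ and $u_k'=\theta_kX-X_k\theta_k$ are multiplication operators, supported in $Q_k$ and uniformly bounded in $L^3$. They satisfy
\[
P_+\theta_k=(\theta_k+P_+u_k)P_{+,k},\qquad\theta_kP_-=P_{-,k}(\theta_k+u_k'P_-).
\]
Consequently,
\[
R=\sum_kP_+\theta_k^2P_-=S_0+P_+S_1+S_2P_-+P_+S_3P_-,
\]
where $S_0,\dots,S_3$ are the sums over $k$ of $\theta_kR_k\theta_k$, $u_kR_k\theta_k$, $\theta_kR_ku_k'$ and $u_kR_ku_k'$. By \eqref{eq:HLS}, each summand has Hilbert-Schmidt norm at most $C$. Its kernel is supported in $Q_k\times Q_k$. Bounded overlap and \eqref{eq:CT} therefore give
\[
\big\|\jp{x}^{n-5}R\jp{x}^{-n}\big\|_{\mathfrak S_2}^2\le C_n\sum_k\jp{x_k}^{-10}\le C_n\int\jp{x}^{-10}r(x)^{-3}\dd x .
\]
We conclude by using this for $n=-5$ and $n=0$, together with \eqref{eq:r}.
\end{proof}

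For a constant field $\bF=(E,B)\in\R^6$, let $\bA_{\bF}(x)=(-E\cdot x,\frac12B\times x)$. In the next three lemmas we assume that
\[
|\bF|\le M,\qquad|m|\le m_*:=\beta m_2/\pi .
\]

\begin{lem}\label{lem:kernel}
For $\bA=\bA_{\bF}$, the kernel of $R$ satisfies \eqref{eq:kernel}, with constants depending only on $N$, $M$ and $m_*$.
\end{lem}

\begin{proof}
Let $\varphi(x)=(z+V(x)/2)|x|$ and $u_z(x)=e^{i\varphi(x)}/(4\pi|x|)$. Write
\[
\zeta=\nabla\varphi-A=z\frac x{|x|}+\zeta_1 .
\]
The vector field $\zeta_1$ is real, homogeneous of degree one and independent of $z$. Since $V$ is linear, $x\cdot A=0$ and $\dive A=0$, we have
\[
\frac x{|x|}\cdot\zeta=z+V,\qquad\dive\zeta=\frac{2(z+V)}{|x|},\qquad\zeta\cdot\zeta-(z+V)^2=|\zeta_1|^2-V^2 .
\]
The first two identities give $2\zeta\cdot\nabla|x|^{-1}+|x|^{-1}\dive\zeta=0$. By \eqref{eq:square}, in the sense of distributions,
\[
(m^2-X^2)u_z=\delta_0+\big(m^2+|\zeta_1|^2-V^2-\Sigma\cdot B+i\bal\cdot E\big)u_z .
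\]
The matrix in brackets does not depend on $z$. Let $U$ be the operator with kernel $e^{iA(y)\cdot x}u_{z+V(y)}(x-y)$. By translation and gauge covariance, $(m^2-X^2)U=1+Z$, where
\begin{equation}\label{eq:UZ}
|U(x,y)|+|Z(x,y)|\le C_M\jp{x-y}^2\frac{e^{-|x-y|}}{|x-y|}.
\end{equation}
For $\psi\in C_c^\infty$, elliptic regularity shows that $U\psi$ and its derivatives of order at most two lie in $\mathcal D$. Hence $R=U-RZ$.

The same construction works at $\bar z$, with the opposite sign of the phase $\varphi$. Since $R(z)^*=\alpha_0R(\bar z)\alpha_0$, taking adjoints gives $R=U'-Z'R$, with $U',Z'$ also satisfying \eqref{eq:UZ}. Therefore
\[
R=U-U'Z+Z'RZ .
\]
The first two terms satisfy \eqref{eq:kernel}. For the third, the Cauchy-Schwarz inequality and \eqref{eq:CT} give
\[
\jp{x-y}^N|(Z'RZ)(x,y)|\le C_N\big\|\jp{\cdot-x}^NZ'(x,\cdot)\big\|_{L^2}\big\|\jp{\cdot-y}^NZ(\cdot,y)\big\|_{L^2},
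\]
which is bounded by \eqref{eq:UZ}.
\end{proof}

We can now expand $\Phi$ around a constant field, in any direction of $Y$.

\begin{lem}\label{lem:taylor}
There is a real-linear map $\Phi':\R\times Y\to\C$, depending on $(z,m,\bF)$ and of norm at most $C_M$, such that for all $(\delta,\ba)\in\R\times Y$,
\[
\big|\Phi(z,m+\delta,\bA_{\bF}+\ba)-\Phi(z,m,\bA_{\bF})-\Phi'(\delta,\ba)\big|\le C_M\big(|\delta|+\|\ba\|_Y\big)^2 .
\]
\end{lem}

\begin{proof}
Let $\sigma=|\delta|+\|\ba\|_Y$. Lemma~\ref{lem:kernel} and \eqref{eq:sandwich} show that
\[
R=O_2(1),\qquad w_\pm R=O_2(\sigma),\qquad Rw_\pm=O_2(\sigma),\qquad w_+Rw_-=O_2(\sigma^2).
\]
With $J=R\chi+\chi R$, we set
\[
\Phi'(\delta,\ba)=-\tr\big(J(P_+w_+R+Rw_-P_-)\big),
\]
which is $O(\sigma)$. For $\sigma>1$, the claim follows from Lemma~\ref{lem:apriori}. For $\sigma\le1$, identity \eqref{eq:key} gives
\[
\tr\big(\chi(\widetilde R^2-R^2)\big)=-\tr\big(J(\widetilde P_+w_+R+Rw_-\widetilde P_-)\big)+O(\sigma^2).
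\]
By \eqref{eq:res}, the first term on the right differs from $\Phi'(\delta,\ba)$ by
\begin{equation}\label{eq:two}
\tr\big(JP_+w_+\widetilde P_+w_+R\big)+\tr\big(Rw_-\widetilde P_-w_-P_-J\big).
\end{equation}
Commuting $\chi$ with one resolvent, we find $J=J_1P_-=P_+J_2$, where
\[
J_1=P_+\chi+\chi P_++R[X,\chi],\qquad J_2=P_-\chi+\chi P_-+[X,\chi]R .
\]
Here $[X,\chi]$ is a bounded function of compact support. Hence \eqref{eq:two} equals
\[
\tr\big(J_1(Rw_+)\widetilde P_+(w_+R)\big)+\tr\big((Rw_-)\widetilde P_-(w_-R)J_2\big)=O(\sigma^2).\qedhere
\]
\end{proof}

Put $\ell(\ba)=\Phi'(0,\ba)$. Let $\mathcal P$ be the space of polynomial potentials of degree at most two, with a fixed basis. The next lemma turns the uniform bounds into decay in $|z|$.

\begin{lem}\label{lem:decay}
The function $\Phi$ is smooth in $(z,m,\bA)$ for $\bA\in\mathcal P$. Each of its partial derivatives of order $n\ge1$ with respect to $\bA\in\mathcal P$, evaluated at $\bA_{\bF}$, is bounded by $C_{M,n}|z|^{-n}$. Moreover, for $\ba\in Y_1$, the function $\ell(\ba)$ is $C^1$ in $(z,\bF)$ and
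\begin{equation}\label{eq:dl}
|\nabla_{\bF}\,\ell(\ba)|+|z\,\partial_z\ell(\ba)|\le C_M\|\ba\|_{Y_1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\bA$ vary in a finite-dimensional subspace of $\mathcal P+C_c^\infty$. By \eqref{eq:CT} and \eqref{eq:res}, $P_\pm$ is smooth in $(z,m,\bA)$ for the weighted operator norms, with a loss of two powers of $\jp{x}$ per derivative. The formula $R=(1-P_+w)R_0(1+wP_-)$ then shows that $\Phi$ is smooth, and holomorphic in $z$.

A derivative of order $n$ of $R=P_+P_-$ with respect to $(m,\bA)\in\R\times\mathcal P$ is a sum of terms
\[
(P_+w_1)\cdots(P_+w_j)\,R\,(w_{j+1}P_-)\cdots(w_nP_-),
\]
with polynomial matrices $w_i$. At $\bA_{\bF}$, such a term is $O_2((\im z)^{-n})$, by \eqref{eq:CT} and Lemma~\ref{lem:kernel}. Let $\mathcal S_n$ be the space spanned, with coefficients polynomial in $(m,\bF)$, by the derivatives of order at least $n$ of the functions $\Phi^\chi$ with respect to $(m,\bA)$, evaluated at $\bA_{\bF}$. Here $\chi$ ranges over $C_c^\infty$. Every element of $\mathcal S_n$ is thus $O((\im z)^{-n})$.

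Conjugation by a dilation gives
\begin{equation}\label{eq:scale}
\Phi^{\chi(\tau\cdot)}\big(\tau z,\tau m,\tau\bA(\tau\,\cdot)\big)=\tau^{-4}\Phi^\chi(z,m,\bA).
\end{equation}
Differentiating at $\tau=1$, we obtain on $\mathcal P$
\[
z\partial_z\Phi^\chi=-4\Phi^\chi-m\partial_m\Phi^\chi-\partial_{\bA}\Phi^\chi[\bA+x\cdot\nabla\bA]-\Phi^{x\cdot\nabla\chi}.
\]
The first order terms on the right have coefficients linear in $(m,\bA)$. Differentiating this identity therefore shows that $z\partial_z$ maps $\mathcal S_n$ into itself. It follows that $|\partial_z^kh|\le C|z|^{-k}(\im z)^{-n}$ for each $h\in\mathcal S_n$ and each $k$. For $n\ge1$, Taylor's formula from $z+i\infty$ now gives
\[
|h(z)|\le\int_0^\infty\frac{s^n}{n!}\,|\partial_z^{n+1}h(z+is)|\dd s\le C\int_0^\infty\frac{\dd s}{|z+is|^{n+1}}\le\frac C{|z|^n}.
\]

It remains to prove \eqref{eq:dl}. Let first $\ba\in C_c^\infty$. By Lemma~\ref{lem:taylor} and polarisation, the Hessian of $\Phi$ at $(m,\bA_{\bF})$ on $\R\times(\mathcal P+\R\ba)$ is bounded by $C_M$ for the norm of $\R\times Y$. Hence the first derivatives of $\ell(\ba)$ in $(z,m,\bF)$ are bounded by $C_M\|\ba\|_Y$. Differentiating \eqref{eq:scale} in the direction $\ba$ and then in $\tau$, we find
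\[
z\partial_z\ell^\chi(\ba)=-\big(5+m\partial_m+2\bF\cdot\nabla_{\bF}\big)\ell^\chi(\ba)-\ell^\chi(x\cdot\nabla\ba)-\ell^{x\cdot\nabla\chi}(\ba).
\]
Since $\|\ba\|_Y+\|x\cdot\nabla\ba\|_Y\le C\|\ba\|_{Y_1}$, this proves \eqref{eq:dl}. The general case follows by density.
\end{proof}

From now on, $\chi$ is fixed, even and of integral one. The function $\Phi$ is invariant under smooth gauge transformations. Conjugation by $\psi(x)\mapsto\alpha_0\psi(-x)$ shows that it is also invariant under the parity
\begin{equation}\label{eq:parity}
\big(V(x),A(x)\big)\longmapsto\big(V(-x),-A(-x)\big).
\end{equation}
Finally, for a constant magnetic field, \eqref{eq:square} gives
\begin{equation}\label{eq:g}
\Phi(z,m,\bA_{(0,B)})=g(z,m,|B|),\qquad g(z,m,b):=\int\frac{\dd\nu_b(u)}{(u+m^2-z^2)^2}.
\end{equation}

\subsection{A gauge-invariant estimate at one frequency}

We now sum the local estimates over space, at $z=i$.

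\begin{lem}\label{lem:one}
For $0\le m\le m_*$ and $\bA\in\mathcal C$, let
\[
\EE_m(\bA)=\Gamma(i,m,\bA)-\int_{\R^3}\big(g(i+V,m,|B|)-g(i,m,0)\big)\dd x .
\]
Then $\EE_m$ extends continuously to $\Hd$ and satisfies \eqref{eq:main}, uniformly in $m$.
\end{lem}

\begin{proof}
We omit the arguments $z=i$ and $m$. For $\xi=(v,E,B)\in\R^7$, let $\bA_\xi=(v-E\cdot x,\frac12B\times x)$. Let $\ell_\xi$ be the derivative of $\Phi$ at $\bA_\xi$, that is, the form $\ell$ at the spectral parameter $i+v$. Note that $|i+v|=\jp{v}$.

\emph{Step 1: freezing the field.} Fix a real even $\eta\in C_c^\infty(\R^3)$, equal to $1$ on the unit ball. A bar denotes the action of the Fourier multiplier $\eta(p)$. For $y\in\R^3$, set
\begin{gather*}
\xi=(\bar V,\bar E,\bar B)(y),\qquad\xi^0=(\bar V,0,\bar B)(y),\\
\ba_y(x)=\bA(y+x)-\bar{\bA}(y)-x\cdot\nabla\bar{\bA}(y),\qquad\bd_y=\bA_{(V-\bar V,\,0,\,B-\bar B)(y)} .
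\end{gather*}
The potential $\bA(y+\cdot)$ is gauge equivalent to $\bA_\xi+\ba_y$. Using $\int\chi(x-y)\dd y=1$ and \eqref{eq:g}, we obtain
\begin{equation}\label{eq:local}
\EE_m(\bA)=\int\big(\Phi(\bA_\xi+\ba_y)-\Phi(\bA_{\xi^0}+\bd_y)\big)\dd y .
\end{equation}

Write $\ba_y(x)=\frac12\sum_{j,k}x_jx_k\partial_j\partial_k\bar{\bA}(y)+\br_y(x)$. The Fourier transform of $\br_y(x)$ in $y$ is $\mu(x,q)\widehat{\bA}(q)$, where
\[
\mu(x,q)=e^{iq\cdot x}-\eta(q)\big(1+iq\cdot x-\tfrac12(q\cdot x)^2\big)
\]
satisfies
\[
|\nabla_x^j\mu(x,q)|\le C\jp{x}^{3-j}\min(|q|^3,|q|^j),\qquad j=0,1,2 .
\]
The Fourier transform of $\bd_y$ is supported in $|q|\ge1$. Put $\br_{l,y}=\partial_{y_l}\Delta_y^{-1}\br_y$ and $\bd_{l,y}=\partial_{y_l}\Delta_y^{-1}\bd_y$, so that $\br_y=\sum_l\partial_{y_l}\br_{l,y}$ and $\bd_y=\sum_l\partial_{y_l}\bd_{l,y}$. Define
\begin{gather*}
\sigma(y)=|\nabla^2\bar{\bA}(y)|+\|\ba_y\|_Y+\|\bd_y\|_Y+\sum_{l=1}^3\big(\|\br_{l,y}\|_{Y_1}+\|\bd_{l,y}\|_{Y_1}\big),\\
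\gamma(y)=\mathbf 1_{\{|\bar{\bF}(y)|\le3M\}}\frac{|\bar E(y)|}{\jp{\bar V(y)}} .
\end{gather*}
Plancherel's theorem and the integrability of $\jp{x}^{-4}$ give
\begin{equation}\label{eq:sigma}
\|\sigma\|_{L^2}+\|V-\bar V\|_{L^2}+\|\bF-\bar{\bF}\|_{L^2}\le C[\bF].
\end{equation}

\emph{Step 2: the non-linear part.} Let $\vartheta=\vartheta(\bar{\bF}(y))$ be a smooth cut-off, equal to $1$ for $|\bar{\bF}|\le2M$ and to $0$ for $|\bar{\bF}|\ge3M$. Set
\[
I_0=\Phi(\bA_\xi+\ba_y)-\Phi(\bA_{\xi^0}+\bd_y)-\vartheta\,\ell_\xi(\ba_y)+\vartheta\,\ell_{\xi^0}(\bd_y).
\]
Suppose that $|\bar{\bF}|\le2M$. By \eqref{eq:parity}, $\Phi(\bA_{(v,E,B)})$ is even in $E$. Lemma~\ref{lem:decay} with $n=2$ thus gives $|\Phi(\bA_\xi)-\Phi(\bA_{\xi^0})|\le C_M\gamma^2$. Together with Lemma~\ref{lem:taylor}, this yields $|I_0|\le C_M(\sigma^2+\gamma^2)$.

Suppose that $|\bar{\bF}|>2M$. By Lemma~\ref{lem:apriori}, the first two terms of $I_0$ are bounded by $C(1+|\bar{\bF}|^2+\sigma^2)$, with $C$ independent of $M$. The other two are bounded by $C_M\sigma\le1+C_M^2\sigma^2$. In both cases,
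\begin{equation}\label{eq:I0}
|I_0|\le C_M(\sigma^2+\gamma^2)+C\big(|\bar{\bF}|-M\big)_+^2 .
\end{equation}

\emph{Step 3: the linear part.} The $Y$-valued functions $\br_y$ and $\bd_y$ are integrable in $y$, with integral zero. Since $\xi$ is a Schwartz function, $\vartheta\ell_\xi-\ell_0$ and $\vartheta\ell_{\xi^0}-\ell_0$ decay rapidly, as do their first derivatives. We may therefore integrate by parts:
\begin{gather*}
\int\vartheta\big(\ell_\xi(\br_y)-\ell_{\xi^0}(\bd_y)\big)\dd y=\int I_1\dd y,\\
I_1=\sum_l\Big(\partial_{y_l}(\vartheta\ell_{\xi^0})(\bd_{l,y})-\partial_{y_l}(\vartheta\ell_\xi)(\br_{l,y})\Big).
\end{gather*}
The chain rule and \eqref{eq:dl} give $|I_1|\le C_M(\sigma+\gamma)\sigma$.

For the quadratic polynomial in $\ba_y$, let $e_0,\dots,e_3$ be the canonical basis of $\R^4$, with $e_0$ the electric direction. Put $h^\nu_{jk}(\xi)=\ell_\xi(x_jx_ke_\nu)$. On the support of $\vartheta$, Lemma~\ref{lem:decay} gives
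\[
|h_{jk}^\nu|\le C_M\jp{v}^{-1},\qquad|\nabla_\xi h_{jk}^\nu|\le C_M\jp{v}^{-2}.
\]
For $l=1,2,3$, the function $h^l_{jk}$ is odd in $E$ by \eqref{eq:parity}, so that $|h^l_{jk}|\le C_M|E|\jp{v}^{-2}$. Integrating by parts in the electric term only, we obtain $\int\vartheta\ell_\xi(\ba_y-\br_y)\dd y=\int I_2\dd y$, where
\[
I_2=\frac12\sum_{j,k}\Big(\bar E_k\,\partial_{y_j}\big(\vartheta h^0_{jk}(\xi)\big)+\vartheta\sum_{l=1}^3h^l_{jk}(\xi)\,\partial_j\partial_k\bar A_l\Big).
\]
The preceding bounds give $|I_2|\le C_M(\sigma+\gamma)\gamma$.

\emph{Step 4: conclusion.} By \eqref{eq:local}, $\EE_m(\bA)=\int I\dd y$, where $I=I_0+I_1+I_2$ satisfies the bound \eqref{eq:I0}. Now $I(y)$ is a continuous function of $\bar V(y)$ and of
\[
\big(\bar{\bF}(y),\ \nabla^2\bar{\bA}(y),\ \ba_y,\ \bd_y,\ \br_{l,y},\ \bd_{l,y}\big),
\]
for the norms used in $\sigma$. By \eqref{eq:sigma}, these data are given by bounded linear maps from $\Hd$ to vector-valued $L^2(\mathrm dy)$ spaces. Also $\bar V(y)$ is continuous on $\Hd$ for each $y$. Since $|I|\le C_M(\sigma^2+|\bar{\bF}|^2)$, dominated convergence along subsequences shows that $\int I\dd y$ is defined and continuous on $\Hd$. This is the required extension, and it is independent of $M$ by density. Finally,
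\[
\gamma\le\frac{|E|}{\jp{V}}+|E-\bar E|+3M|V-\bar V|,\qquad
\big(|\bar{\bF}|-M\big)_+\le\big(|\bF|-M\big)_++|\bF-\bar{\bF}| .
\]
Together with \eqref{eq:sigma}, these inequalities give \eqref{eq:main} for $\EE_m$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:1}}

For $\omega\in\Omega_\beta$, let $\bA^\omega=\omega^{-1}\bA(\cdot/\omega)$, with field $\bF^\omega=\omega^{-2}\bF(\cdot/\omega)$. Lemma~\ref{lem:rep}, Lemma~\ref{lem:f}(i) and scaling show that, for $\bA\in\mathcal C$,
\begin{equation}\label{eq:sum}
\EE(\bA)=\frac1\beta\sum_{\omega\in\Omega_\beta}\omega^{-4}\int\rho(t)\re\EE_{\sqrt t/\omega}(\bA^\omega)\dd t .
\end{equation}
The exchange of the sum with the integral over $x$ is justified by \eqref{eq:gbounds}. Put $M'=M\max(1,\beta^2/\pi^2)$. Since $\omega\ge\pi/\beta$, we have $\sqrt t/\omega\le m_*$ and
\begin{gather*}
[\bF^\omega]^2\le\frac C\omega[\bF]^2,\qquad\int\frac{|E^\omega|^2}{1+(V^\omega)^2}\le C\omega\int\frac{|E|^2}{1+V^2},\\
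\int\big(|\bF^\omega|-M'\big)_+^2\le\frac1\omega\int\big(|\bF|-M\big)_+^2 .
\end{gather*}
Apply Lemma~\ref{lem:one} with $M'$. For every $\bA\in\Hd$, the quantity $\omega^{-4}|\EE_{\sqrt t/\omega}(\bA^\omega)|$ is at most $\omega^{-3}$ times an expression of the form of the right-hand side of \eqref{eq:main}. In particular it is $O(\omega^{-3}\|\bF\|_{L^2}^2)$. By dominated convergence, \eqref{eq:sum} defines a continuous functional on $\Hd$ which satisfies \eqref{eq:main}. This proves (i).

By Lemma~\ref{lem:f}, $\ff$ is continuous and $|\ff(v,b)|\le C(v^2+b^2)$. Hence $\int\ff(V,|B|)$ converges absolutely and is continuous for $(V,B)\in L^2\times L^2$. If $V\in L^6\setminus L^2$, then $\int\log(1+V^2)=\infty$, and the same lemma gives $\int\ff(V,|B|)=-\infty$. This proves (ii).\qed

\section{Slowly varying electromagnetic fields: proofs of Theorem~\ref{thm:2} and Corollary~\ref{cor}}\label{sec:slow}

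\begin{proof}[Proof of Theorem~\ref{thm:2}]
The error in \eqref{eq:limit} is $\eps^3\EE(\bA_{\eps,\lambda})$. Since $\eps\lambda\le1$, estimate \eqref{eq:main} and a change of variables give
\begin{multline*}
\eps^3|\EE(\bA_{\eps,\lambda})|\le C_M\int\min(1,\eps^2|q|^2)|\widehat{\bF}(q)|^2\dd q\\
+C_M\int\frac{\eps^2\lambda^2|E|^2}{1+\lambda^2V^2}\dd x+C\int\big(|\bF|-M\big)_+^2\dd x .
\end{multline*}
The first integral tends to zero with $\eps$. The second is increasing in $\lambda$, so it is at most
\[
\int\frac{\eps^2}{\eps^2+V^2}|\nabla V|^2\dd x\ \xrightarrow[\eps\to0]{}\ \int_{\{V=0\}}|\nabla V|^2\dd x=0 .
\]
Here we used that the gradient of a Sobolev function vanishes almost everywhere on a level set. Letting $\eps\to0$ and then $M\to\infty$ proves \eqref{eq:limit}.

If $\bF\in H^s\cap L^\infty$, we choose $M=1+\|\bF\|_{L^\infty}$, so that the third integral vanishes. The first is at most $\eps^{2s}\|\bF\|_{H^s}^2$ and the second at most $\eps^2\lambda^2\|E\|_{L^2}^2$. If moreover $\Delta V\in L^1$, then
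\[
\int\frac{\lambda^2|\nabla V|^2}{1+\lambda^2V^2}\dd x=-\lambda\int\arctan(\lambda V)\,\Delta V\dd x\le\frac{\pi\lambda}2\|\Delta V\|_{L^1}.
\]
The integration by parts is valid because $\arctan(\lambda V)$ is a limit, in $\dot H^1$ and almost everywhere, of uniformly bounded test functions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $\lambda=\eps^{-1}$ in \eqref{eq:limit}. By Lemma~\ref{lem:f}(ii), the difference $\ff(V/\eps,|B|)-\ff(V/\eps,0)$ is bounded by $C|B|^2$ and tends to zero where $V\ne0$. Where $V=0$, it equals $\fEH(|B|)$. Dominated convergence gives \eqref{eq:cor1}.

By Lemma~\ref{lem:f}(iii), the non-negative function $-\ff(V/\eps,0)/\log(1/\eps)$ converges pointwise to $K\mathbf 1_{\{V\ne0\}}$. For $\eps\le\frac12$, it is bounded by $C(1+V^2)\mathbf 1_{\{V\ne0\}}$. Hence \eqref{eq:cor2} follows from dominated convergence if $\{V\ne0\}$ has finite measure, and from Fatou's lemma otherwise. The last assertion follows, since $V\in L^6$ vanishes identically if and only if $E$ does.
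\end{proof}

\appendix
\section{The free energy density}\label{sec:app}

The following lemma relies only on the local estimates of Section~\ref{sec:local}.

\begin{lem}\label{lem:f}
The function $\ff$ is continuous and has the following properties.
\begin{itemize}
\item[(i)] With $g$ as in \eqref{eq:g},
\[
\ff(v,b)=\frac1\beta\sum_{\omega\in\Omega_\beta}\int\rho(t)\re\big(g(i\omega+v,\sqrt t,b)-g(i\omega,\sqrt t,0)\big)\dd t .
\]
\item[(ii)] We have $|\ff(v,b)-\ff(v,0)|\le Cb^2$. For fixed $b$, this difference tends to zero as $|v|\to\infty$.
\item[(iii)] We have $C^{-1}\log(1+v^2)\le-\ff(v,0)\le C\log(1+v^2)$. As $|v|\to\infty$, $\ff(v,0)=-K\log|v|+O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
For $\omega\ge\pi/\beta$ and $0\le m\le m_2$, we claim that
\begin{equation}\label{eq:gbounds}
\begin{aligned}
|g(i\omega+v,m,b)-g(i\omega+v,m,0)|&\le C\omega^{-5}b^2,\\
|g(i\omega+v,m,0)-g(i\omega,m,0)|&\le C\omega^{-2}|v| .
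\end{aligned}
\end{equation}
For the first bound, use $g(z,m,b)=\omega^{-1}g(z/\omega,m/\omega,b/\omega^2)$ and Lemma~\ref{lem:taylor} at $\bF=0$. The linear term vanishes because \eqref{eq:g} is even in $B$. The second bound follows from $g(z,m,0)=(2\pi\kappa)^{-1}$, with $\kappa$ as in \eqref{eq:free}. Thus the series in (i) converges locally uniformly to a continuous function. By Lemma~\ref{lem:decay} with $n=1$, the first difference in \eqref{eq:gbounds} tends to zero as $|v|\to\infty$. Hence (ii) follows from (i) by dominated convergence.

We prove (i), first for $v=0$. Since $\int e^{-su}\dd\nu_b(u)=sb\coth(sb)/(2\pi^{3/2}s^{3/2})$, formula \eqref{eq:rho} gives
\begin{multline*}
\int\rho(t)\big(g(i\omega,\sqrt t,b)-g(i\omega,\sqrt t,0)\big)\dd t\\
=\frac1{2\pi^{3/2}}\int_0^\infty e^{-s\omega^2}\sum_jc_je^{-sm_j^2}\big(sb\coth(sb)-1\big)\frac{\dd s}{s^{5/2}} .
\end{multline*}
As in \cite{Dit,Mor}, we apply Poisson's formula
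\[
\frac1\beta\sum_{\omega\in\Omega_\beta}e^{-s\omega^2}=\frac1{4\sqrt{\pi s}}\sum_{n\in\Z}(-1)^ne^{-\frac{\beta^2n^2}{4s}},
\]
and find $\fEH(b)$.

Next, consider the difference between the series at $(v,b)$ and at $(0,b)$. For fixed $v$, its integrand with respect to $\nu_b$ is $O(\omega(u+\omega^2)^{-3})$, so Fubini's theorem applies. Let $\varkappa_j=(u+m_j^2)^{1/2}$. By \eqref{eq:rho}, the difference equals
\[
-\frac1{2\beta}\int\sum_jc_j\sum_{\omega\in\Omega_\beta}\log\frac{\big((\varkappa_j-v)^2+\omega^2\big)\big((\varkappa_j+v)^2+\omega^2\big)}{(\varkappa_j^2+\omega^2)^2}\dd\nu_b(u).
\]
Since $\prod_{\omega\in\Omega_\beta}(1+x^2/\omega^2)=\cosh(\beta x/2)$, this is the second term of \eqref{eq:f}.

For (iii), note that $\ff(v,0)$ is even and vanishes at $v=0$. Let $\varpi(s)=\frac\beta4\cosh^{-2}(\beta s/2)$. This is an even probability density, strictly decreasing on $(0,\infty)$. Differentiating \eqref{eq:f} and integrating by parts in the energy, we get
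\[
\partial_v\ff(v,0)=-\frac1{3\pi^2}\int_0^\infty N(s)\big(\varpi(s-v)-\varpi(s+v)\big)\dd s,
\]
where, by \eqref{eq:rho},
\[
N(s)=\sum_jc_j(s^2-m_j^2)_+^{3/2}=\frac34\int_{t<s^2}\frac{\rho(t)}{\sqrt{s^2-t}}\dd t .
\]
The function $N$ is non-negative, and positive for $s>m_0$. Hence $\partial_v\ff(v,0)<0$ for $v>0$, and $\partial_v^2\ff(0,0)<0$. Moreover $\int\rho=\frac12\sum_jc_jm_j^4=4\pi^2K$, so that $N(s)=3\pi^2K/s+O(s^{-3})$ at infinity. It follows that $\partial_v\ff(v,0)=-K/v+O(v^{-2})$ as $v\to+\infty$. These three facts imply (iii).
\end{proof}

\end{document}
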